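\documentclass[10pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\title{A second moment proof of Poisson genericity\\ for mixing probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Alvarez, Becher, Cesaratto, Mereb, Peres and Weiss proved that almost every sequence over a countable alphabet is Poisson generic, for any invariant exponentially $\psi$-mixing measure. We give a short elementary proof, which uses neither the Chen--Stein method nor a concentration inequality. Both are replaced by one estimate on the occurrences of two independent random words. The argument works under much weaker mixing, and so it also covers $\beta$-expansions for every $\beta>1$.
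\end{abstract}

\section{Introduction and statement of results}

Fix an infinite sequence, draw a long word at random, and mark the places where the word occurs. The sequence is Poisson generic if the marks, suitably rescaled, look like a Poisson process. The notion goes back to Rudnick, for expansions in an integer base, and Peres and Weiss showed that almost every such expansion has the property~\cite{Weiss,ABM}. \'Alvarez, Becher, Cesaratto, Mereb, Peres and Weiss~\cite{ABCMPW} extended this to exponentially $\psi$-mixing measures on countable alphabets, and hence to continued fractions. The purpose of this note is to give a simple proof of their theorem.

We keep the notation of~\cite{ABCMPW}. The alphabet $\Omega$ is finite or countably infinite, $\N=\{1,2,\dots\}$, and $\mu$ is a probability measure on $\Omega^\N$. For $x\in\Omega^\N$ put $x[i,j]=x_i\cdots x_j$ and $x[i,j)=x[i,j-1]$. The law of $x[1,k]$ on $\Omega^k$ is denoted by $\mu_k$. For $w\in\Omega^k$, let $I_i(x,w)$ be the indicator of the event $x[i,i+k)=w$. When $\mu_k(w)>0$, define a measure on $\R^+=[0,\infty)$ by
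\[
M_k^x(w)(S)=\sum_{i\in\N:\ i\mu_k(w)\in S} I_i(x,w).
\]
With $x$ fixed and $w$ drawn from $\mu_k$, this is a point process $M_k^x$ on $\R^+$. We write $|S|$ for Lebesgue measure.

\begin{definition}[Poisson genericity]
A sequence $x\in\Omega^\N$ is Poisson generic if, as $k\to\infty$, the processes $M_k^x$ converge in distribution to the Poisson process of intensity one on $\R^+$.
\end{definition}

Convergence in distribution of point processes has its standard meaning, recalled in Proposition~\ref{prop:laplace}. In particular, for a Poisson generic $x$, every integer $j\ge0$ and every bounded Borel set $S$ with $|\partial S|=0$,
\begin{equation}\label{eq:counts}
\mu_k\big(\{w\in\Omega^k: M_k^x(w)(S)=j\}\big)\to e^{-|S|}\,|S|^j/j!\qquad\text{as }k\to\infty .
\end{equation}
In~\cite{ABCMPW} the limit \eqref{eq:counts} is written for all Borel sets, but the criterion of Kallenberg applied there yields convergence in the standard sense, and some restriction on $S$ is necessary. Indeed, deleting the countably many numbers $i\mu_k(w)$ from $[0,1]$ leaves a set of measure one on which every $M_k^x(w)$ vanishes.

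The hypotheses on $\mu$ are the following.
\medskip

\textbf{Exponential $\psi$-mixing}: Say that an event $A$ \emph{precedes} an event $B$ \emph{with gap} $n\ge1$ if, for some $m\ge0$, $A$ depends only on $x[1,m]$ and $B$ only on $x[m+n+1,\infty)$. We require $T>0$ and $\sigma\in(0,1)$ such that, for all such $A$, $B$ and $n$,
\begin{equation}\label{eq:psi}
|\mu(A\cap B)-\mu(A)\mu(B)|\le T\sigma^n\mu(A)\mu(B).
\end{equation}

\textbf{Invariance}: For all $i,k\in\N$, the word $x[i,i+k)$ has law $\mu_k$.
\medskip

Throughout we exclude the trivial case in which a single symbol has probability one. There $M_k^x$ is the counting measure on $\N$. This case is tacitly excluded in~\cite{ABCMPW} too, where cylinders have exponentially small measure.

\begin{theorem}[{\cite[Theorem 1]{ABCMPW}}]\label{thm:main}
If $\mu$ is invariant and exponentially $\psi$-mixing, then $\mu$-almost every $x\in\Omega^\N$ is Poisson generic.
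\end{theorem}

It is suggested in~\cite{ABCMPW} that less mixing might suffice. Our proof confirms this with almost no change.

\begin{theorem}[Weaker mixing]\label{thm:weak}
Let $\mu$ be invariant, and let $\phi:\N\to[0,\infty)$ be nonincreasing with $\sum_n\phi(n)/n<\infty$. Suppose that
\begin{equation}\label{eq:phi}
|\mu(A\cap B)-\mu(A)\mu(B)|\le \phi(n)\mu(A)\qquad\text{whenever $A$ precedes $B$ with gap $n$.}
\end{equation}
Then $\mu$-almost every $x$ is Poisson generic. The same is true under the reverse condition, in which the right side of \eqref{eq:phi} is $\phi(n)\mu(B)$.
\end{theorem}

For example, the digits of the $\beta$-expansion under the Parry measure satisfy the reverse condition with exponentially decaying $\phi$ for every $\beta>1$, although for generic $\beta$ they are not $\psi$-mixing~\cite{AN}. So in every base $\beta>1$ the expansion of Lebesgue-almost every number in $[0,1)$ is Poisson generic for the Parry measure.

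The earlier proofs have two separate parts. An annealed result, in which $x$ is random as well as $w$, comes from the Chen--Stein method~\cite{Chen}. A quenched result, for fixed $x$, then comes from concentration of measure. For independent digits McDiarmid's inequality does this~\cite{ABM,HP}. The proof in~\cite{ABCMPW}, the only previous proof of Theorem~\ref{thm:main} that we know, develops for this purpose a concentration inequality for functions of infinitely many dependent variables, building on~\cite{KR}.

We prove the annealed result for two independent words at once, by a one-step recursion. Two different words of the same length never start at the same position, so they can be treated as a single target, and this is hardly more work than one word. The result is a second moment bound that is summable in $k$, from which almost sure convergence is immediate.

The ingredients have precedents. Two independent copies were used to pass from annealed to quenched limits by Bolthausen and Sznitman~\cite{BS}, for random walks in random environment. Variance bounds also underlie the Poisson statistics of lacunary sequences~\cite{RZ}. The recursion in Lemma~\ref{lem:product} is a weighted form of the one used for hitting times by Hirata, Saussol and Vaienti~\cite{HSV}, and its three error terms are the familiar ones of~\cite{AGG}. Lemma~\ref{lem:rare} is standard; compare \cite[Lemma 1]{Abadi} and the estimate for periodic words in~\cite{ABCMPW}. We prove all the lemmas in full.

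\section{Proof of Theorem \ref{thm:main}}

The only result we quote is the textbook description of convergence of point processes.

\begin{proposition}[{\cite[Section 11.1]{DVJ}; see also \cite[Theorem 4.11]{Kallenberg}}]\label{prop:laplace}
Let $X_1,X_2,\dots$ be point processes on $\R^+$ and let $\Pi$ be the Poisson process of intensity one. The following are equivalent.
\begin{enumerate}
\item $X_k$ converges in distribution to $\Pi$, for the vague topology on locally finite measures.
\item $(X_k(S_1),\dots,X_k(S_m))$ converges in distribution to $(\Pi(S_1),\dots,\Pi(S_m))$ for all bounded Borel sets $S_1,\dots,S_m$ whose boundaries have measure zero.
\item $\E\exp(-\int h\,dX_k)\to\exp(-\int(1-e^{-h(t)})\,dt)$ for every continuous $h\ge0$ with compact support.
\end{enumerate}
\end{proposition}

From now on $\E$ and $\Cov$ refer to $\mu$, and averages over words omit the words of measure zero. For $f:\R^+\to[0,1]$ with bounded support, the generating functional of $M_k^x$ is
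\[
G_k(x,f)=\sum_{w\in\Omega^k}\mu_k(w)\prod_{i\ge1}\Big(1-f\big(i\mu_k(w)\big)I_i(x,w)\Big).
\]
Each product has finitely many factors different from $1$. We shall show that $G_k(x,f)\to e^{-\int f}$ for almost every $x$.

Put $\phi(n)=T\sigma^n$. All we use of \eqref{eq:psi} is its consequence \eqref{eq:phi}. If $U$ and $V$ take values in $[0,1]$, $U$ depends only on $x[1,m]$ and $V$ only on $x[m+n+1,\infty)$, then
\begin{equation}\label{eq:cov}
|\Cov(U,V)|\le\phi(n)\,\E[U].
\end{equation}
To see this, apply \eqref{eq:phi} to $A=\{U>s\}$ and $B=\{V>t\}$, and integrate over $s,t\in[0,1]$.

\subsection{The annealed result for two words}

Fix an integer $q\ge2$ so large that $\theta=\max_{c\in\Omega}\mu_1(c)+\phi(q-1)$ is less than $1$, and put $\delta_k=\theta^{\lfloor k/q\rfloor}$.

\begin{lemma}[Words and repetitions are rare]\label{lem:rare}
For all $k,d\in\N$ and $w\in\Omega^k$,
\[
\mu_k(w)\le\delta_k\qquad\text{and}\qquad \mu\big(x[1,k]=x[d+1,d+k]\big)\le\delta_k .
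\]
\end{lemma}

\begin{proof}
Let $d\ge0$ and $u\in\Omega^d$. Start from the event $x[1,d]=u$ and impose the conditions $x_{d+tq}=w_{tq}$ for $t=1,\dots,\lfloor k/q\rfloor$, one after another. By \eqref{eq:phi} and invariance, each of them multiplies the measure by at most $\theta$. Hence
\[
\mu\big(x[1,d+k]=uw\big)\le\delta_k\,\mu\big(x[1,d]=u\big).
\]
The case $d=0$ is the first bound. If $d\ge1$ and $x[1,k]=x[d+1,d+k]$, then $x[1,d+k]$ has period $d$, so it is determined by $u=x[1,d]$. Summing over $u$ gives the second bound.
\end{proof}

\begin{lemma}[Expectation of a product]\label{lem:product}
Let $k,n\in\N$ and $L=k+n$. For $i\in\N$ let $Y_i$ be a function of $x[i,i+k)$ with values in $[0,1]$, identically zero for all large $i$. Put $a_i=\E[Y_i]$, $a=\max_i a_i$ and $\lambda=\sum_i a_i$. Then
\[
\Big|\E\prod_{i}(1-Y_i)-e^{-\lambda}\Big|\le\lambda\big(\phi(n)+La\big)+\sum_{0<d<L}\sum_i\E[Y_iY_{i+d}].
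\]
\end{lemma}

\begin{proof}
Let $Z_i=\prod_{j\ge i}(1-Y_j)$. From $Z_i=(1-Y_i)Z_{i+1}$ we get
\[
\E[Z_i]=(1-a_i)\E[Z_{i+1}]-\Cov(Y_i,Z_{i+1}).
\]
Replacing $1-a_i$ by $e^{-a_i}$ changes the right side by at most $a_i^2$. Since $e^{-a_i}\le1$, and $Z_i=1$ for large $i$, iteration gives
\begin{equation}\label{eq:iterate}
\big|\E[Z_1]-e^{-\lambda}\big|\le\sum_i\big(a_i^2+|\Cov(Y_i,Z_{i+1})|\big).
\end{equation}
Now write $Z_{i+1}=Z_{i+L}-R_i$, where $0\le R_i\le\sum_{0<d<L}Y_{i+d}$. By \eqref{eq:cov} we have $|\Cov(Y_i,Z_{i+L})|\le\phi(n)a_i$. Also,
\[
|\Cov(Y_i,R_i)|\le a_i\E[R_i]+\E[Y_iR_i]\le (L-1)a\,a_i+\sum_{0<d<L}\E[Y_iY_{i+d}].
\]
Insert these two bounds in \eqref{eq:iterate}.
\end{proof}

By a \emph{step function} we mean a function $\R^+\to[0,1]$ that is a finite linear combination, with rational coefficients, of indicators of bounded intervals with rational endpoints. There are countably many step functions.

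\begin{lemma}[The annealed result for two words]\label{lem:annealed}
For step functions $f,g$ and all $k,n\in\N$,
\[
\E\big[G_k(x,f)\,G_k(x,g)\big]=e^{-\int(f+g)}+O\big(\phi(n)+(k+n)\delta_k\big),
\]
where the implied constant depends only on $f$ and $g$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ vanish outside $[0,b]$, and let $L=k+n$. For $v,w\in\Omega^k$ of positive measure put
\[
U_i=f\big(i\mu_k(v)\big)I_i(x,v),\qquad V_i=g\big(i\mu_k(w)\big)I_i(x,w),\qquad Y_i=U_i+V_i .
\]
The expectation in the statement is the average of $\E\prod_i(1-U_i)(1-V_i)$ over $(v,w)$, with weights $\mu_k(v)\mu_k(w)$.

If $v\ne w$ then $U_iV_i=0$, so $Y_i\in[0,1]$ and $(1-U_i)(1-V_i)=1-Y_i$. By invariance and Lemma~\ref{lem:rare}, we have $\E[Y_i]\le2\delta_k$ and
\[
\sum_i\E[Y_i]=\mu_k(v)\sum_i f\big(i\mu_k(v)\big)+\mu_k(w)\sum_i g\big(i\mu_k(w)\big)=\int(f+g)+O(\delta_k),
\]
because these are Riemann sums of step functions with mesh at most $\delta_k$. So Lemma~\ref{lem:product} gives
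\begin{equation}\label{eq:pair}
\Big|\E\prod_i(1-U_i)(1-V_i)-e^{-\int(f+g)}\Big|\le O\big(\phi(n)+L\delta_k\big)+\sum_{0<d<L}\sum_i\E[Y_iY_{i+d}]+\one_{v=w}.
\end{equation}
The last term makes the inequality true for $v=w$ as well, and its average is $\sum_v\mu_k(v)^2\le\delta_k$.

It remains to average the double sum. Fix $d$ and $w$. The function $U_i$ vanishes unless $i\le b/\mu_k(v)$, and this number of positions cancels the weight $\mu_k(v)$. Thus, by invariance and Lemma~\ref{lem:rare},
\begin{align*}
\sum_v\mu_k(v)\sum_i\E[U_iY_{i+d}]
&\le b\sum_v\E\Big[I_1(x,v)\big(I_{1+d}(x,v)+I_{1+d}(x,w)\big)\Big]\\
&= b\,\mu\big(x[1,k]=x[d+1,d+k]\big)+b\,\mu_k(w)\ \le\ 2b\delta_k .
\end{align*}
The same bound holds with $V_i$ in place of $U_i$ and the roles of $v$ and $w$ exchanged. Hence the double sum in \eqref{eq:pair} has average at most $4bL\delta_k$.
\end{proof}

\subsection{The quenched result}

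\begin{lemma}[The quenched result]\label{lem:quenched}
For $\mu$-almost every $x$, we have $G_k(x,f)\to e^{-\int f}$ simultaneously for all Riemann integrable $f:\R^+\to[0,1]$ with bounded support.
\end{lemma}

\begin{proof}
First let $f$ be a step function and $\gamma=e^{-\int f}$. Since $G_k(x,0)=1$, Lemma~\ref{lem:annealed} for the pairs $(f,f)$ and $(f,0)$ gives
\begin{align}
\E\big[(G_k(x,f)-\gamma)^2\big]&=\big(\E[G_k(x,f)^2]-\gamma^2\big)-2\gamma\big(\E[G_k(x,f)]-\gamma\big)\nonumber\\
&=O\big(\phi(n)+(k+n)\delta_k\big).\label{eq:L2}
\end{align}
With $n=k$ this bound is summable in $k$. Therefore $\sum_k(G_k(x,f)-\gamma)^2$ is finite for almost every $x$, and its terms tend to zero. By countability, one set of full measure serves all step functions.

Let $x$ be in this set, let $f$ be as in the statement, and let $\varepsilon>0$. There are step functions $f^-\le f\le f^+$ with $\int(f^+-f^-)<\varepsilon$. Then
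\[
G_k(x,f^+)\le G_k(x,f)\le G_k(x,f^-),
\]
and the two outer terms have limits within $\varepsilon$ of $e^{-\int f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x$ as in Lemma~\ref{lem:quenched} and a continuous $h\ge0$ with compact support. Each $I_i(x,w)$ is $0$ or $1$, so
\[
\sum_{w\in\Omega^k}\mu_k(w)\exp\Big(-\int h\,dM_k^x(w)\Big)=G_k(x,1-e^{-h})\to\exp\Big(-\int(1-e^{-h})\Big).
\]
By Proposition~\ref{prop:laplace}, $x$ is Poisson generic.
\end{proof}

The limit \eqref{eq:counts} can also be read off directly. For $z\in[0,1]$, the generating function of $M_k^x(S)$ at $z$ is $G_k(x,(1-z)\one_S)$, and by Lemma~\ref{lem:quenched} it tends to the Poisson generating function $e^{-(1-z)|S|}$.

\section{Proof of Theorem \ref{thm:weak}}

Assume \eqref{eq:phi}. Lemmas~\ref{lem:rare}--\ref{lem:annealed} needed only $\phi(n)\to0$. The rate of mixing was used once, to make \eqref{eq:L2} summable. Choose $r>1$ with $r^q\theta<1$, and take $n=\lceil r^k\rceil$ there instead of $n=k$. Then $(k+n)\delta_k$ still decays exponentially. Since $\phi$ is nonincreasing,
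\[
\sum_{k\ge1}\phi(\lceil r^k\rceil)\le\int_0^\infty\phi(\lceil r^t\rceil)\,dt=\frac1{\log r}\int_1^\infty\phi(\lceil s\rceil)\,\frac{ds}{s}<\infty .
\]
The rest of the proof is unchanged.

Now assume the reverse condition. By invariance, the formula $\check\mu_k(w_1\cdots w_k)=\mu_k(w_k\cdots w_1)$ defines an invariant measure $\check\mu$. It satisfies \eqref{eq:phi} for events that depend on finitely many coordinates, and hence for all events by approximation. So Lemmas~\ref{lem:rare} and~\ref{lem:product} hold for $\check\mu$. Each of their inequalities concerns a finite block of $x$ and keeps its form when that block is read backwards. In Lemma~\ref{lem:product}, if $Y_i=0$ for $i>N$, one reverses $x[1,N+k)$ and lists the variables as $Y_N,\dots,Y_1$. Thus both lemmas hold for $\mu$. The remaining steps use mixing only through these two lemmas, and they apply with $n=\lceil r^k\rceil$ as before. \qed

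\end{document}
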